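# A SHORT PROOF OF MAXIMAL RESONANCE DENSITY FOR GENERIC POTENTIALS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cunningham proved that for a generic real or complex bounded potential supported in a ball, the integrated resonance counting function attains the optimal upper bound. In even dimensions this holds on every nonphysical sheet. We give a short proof that treats all dimensions $d\ge2$ together. The main step is to average the logarithm of the scattering determinant of a step potential over the phase of its height. After averaging, each spherical harmonic contributes a nonnegative amount, so the first Born approximation and Fatou's lemma give the sharp lower bound. The proof locates no resonances and uses neither Airy-type expansions nor pluripolar sets.

## 1. INTRODUCTION

Let $d\ge 2$, let $\mathbb B_a\subset\mathbb R^d$ be the ball of radius $a>0$ about the origin, and let $\mathbb F$ be $\mathbb R$ or $\mathbb C$. Extend $V\in L^\infty(\mathbb B_a;\mathbb F)$ by zero. The resonances of $-\Delta+V$ are the poles of the cut-off resolvent $(-\Delta+V-\lambda^2)^{-1}$, continued from the upper half-plane $\mathbb C_+$. They lie in $\mathbb C$ for odd $d$, and in the logarithmic cover $\Lambda$ of $\mathbb C\setminus\{0\}$ for even $d$.

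List the resonances $\lambda_j$ with multiplicity, and put $\Lambda_m=\{m\pi<\arg\lambda<(m+1)\pi\}$. The integrated counting functions are

$$
N_V(r)=\sum_{\lambda_j\ne0}\log^+\frac r{|\lambda_j|}\quad(d\text{ odd}),\qquad
N_{V,m}(r)=\sum_{\lambda_j\in\Lambda_m}\log^+\frac r{|\lambda_j|}\quad(d\text{ even}).
$$

Each equals $\int_0^r n(t)\,dt/t$, where $n(t)$ counts the resonances in the sum that have modulus at most $t$.

For odd $d$, Zworski [14] proved an upper bound of order $r^d$. Stefanov [9] sharpened it to $N_V(r)\le c_da^dr^d/d+o(r^d)$, where

$$
c_d=\frac{2d}{\pi(d-2)!}\int_{\mathbb C_+}\frac{\max(-\operatorname{Re}\rho(z),0)}{|z|^{d+2}}\,dx\,dy,\qquad
\rho(z)=\log\frac{1+\sqrt{1-z^2}}{z}-\sqrt{1-z^2},
\tag{1.1}
$$

and the square root has positive real part. Certain radial potentials attain this bound [13], [9], while some complex potentials have no resonances [1]. We give a new proof of the two main theorems of Cunningham [5].

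**Theorem 1.1.** *For odd $d\ge3$,*

$$
\mathfrak M_{\mathbb F,a}=\Big\{V\in L^\infty(\mathbb B_a;\mathbb F):\ \limsup_{r\to\infty}\frac{N_V(r)}{r^d}=\frac{c_da^d}{d}\Big\}
$$

*is a dense $G_\delta$ subset of $L^\infty(\mathbb B_a;\mathbb F)$.*

**Theorem 1.2.** *For even $d\ge2$,*

$$
\mathfrak M_{\mathbb F,a}=\Big\{V\in L^\infty(\mathbb B_a;\mathbb F):\ \limsup_{r\to\infty}\frac{N_{V,m}(r)}{r^d}=\frac{c_da^d}{d}\ \text{ for all } m\in\mathbb Z\setminus\{0\}\Big\}
$$

*is a dense $G_\delta$ subset of $L^\infty(\mathbb B_a;\mathbb F)$.*

From now on, $m$ is any nonzero integer when $d$ is even. When $d$ is odd we take $m=1$ and write $N_{V,1}=N_V$. The proof needs an upper bound and one potential that attains it. The upper bound is known [9], [2], [5], and we prove it again because the same computation serves for the lower bound.

**Theorem 1.3.** *Every $V\in L^\infty(\mathbb B_a;\mathbb C)$ satisfies $N_{V,m}(r)\le c_da^dr^d/d+o(r^d)$.*

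**Theorem 1.4.** *For almost every $w$ on the unit circle, the step potential $a^{-2}w\,\mathbf 1_{\mathbb B_a}$ belongs to $\mathfrak M_{\mathbb C,a}$.*

The main simplification lies in Theorem 1.4. In [5], as in the odd-dimensional work of Zworski [13] and Dinh–Vu [6], an extremal example is obtained by locating the resonances of a fixed real radial potential. This requires several terms of Olver's uniform expansions, followed by the analysis of zeros in [6, Section 4]. Here we write the determinant as a product of factors $1-\alpha_\ell(w)$, one for each spherical harmonic. Since $\alpha_\ell(0)=0$, the mean of $\log|1-\alpha_\ell(w)|$ over $|w|=1$ is nonnegative. Fatou's lemma therefore reduces the lower bound to a pointwise limit away from the real axis. The remainder estimates in [5, Theorems 1.3–1.5] are not needed, and we do not reprove them.

The rest of the argument follows earlier ideas. The determinant and its Jensen formula come from Froese [8] and Christiansen–Hislop [4]. Computing singular values with spherical harmonics is Stefanov's method [9]. Christiansen [2] showed that the extremal upper limit spreads through a holomorphic family containing a known extremal potential, and she also studied averages over such families. Our density argument is an elementary version of hers. The $G_\delta$ argument follows the scheme of [3].

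Section 2 collects the preliminaries and proves Theorem 1.3. Section 3 proves Theorem 1.4, and Section 4 deduces Theorems 1.1 and 1.2.

## 2. PRELIMINARIES AND PROOF OF THEOREM 1.3

Replacing $V$ by $a^2V(a\,\cdot)$ multiplies the resonances by $a$, so we assume $a=1$. Write $\mathbb B=\mathbb B_1$, $X=L^\infty(\mathbb B;\mathbb C)$, $\gamma=c_d/d$, and

$$
\mathfrak M_m=\{V\in X:\ \limsup_{r\to\infty} r^{-d}N_{V,m}(r)=\gamma\}.
$$

Then $\mathfrak M_{\mathbb F,1}=L^\infty(\mathbb B;\mathbb F)\cap\bigcap_m\mathfrak M_m$. Constants may depend on $d$ and $m$.

### 2.1. The determinant

Let $K(\lambda)=\mathbf 1_{\mathbb B}(-\Delta-\lambda^2)^{-1}\mathbf 1_{\mathbb B}$ act on $L^2(\mathbb B)$, and continue it holomorphically to $\mathbb C$ or $\Lambda$. Let $T(\lambda)$ be the trace class operator on $L^2(\mathbb B)$ with kernel

$$
T(\lambda,x,y)=i\pi(2\pi)^{-d}\lambda^{d-2}\int_{\mathbb S^{d-1}}e^{i\lambda(x-y)\cdot\omega}\,d\omega .
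\tag{2.1}
$$

We take two standard facts from scattering theory. For even $d$ see [4, Sections 1–2], and for odd $d$ see [7, Chapter 3] and [2, Section 3].

**(A)** We have $\|K(\lambda)\|\le C/|\lambda|$ for $0\le\arg\lambda\le\pi$ and $|\lambda|\ge1$. Also $K(e^{im\pi}\lambda)=K(\lambda)-mT(\lambda)$.

**(B)** Only finitely many of the resonances counted by $N_{V,m}$ have modulus below a given bound (for even $d$ see [10], [11]). Up to finitely many exceptions, these resonances coincide, with multiplicity, with the points $e^{im\pi}\lambda$, where $\lambda\in\mathbb C_+$ is a zero of

$$
f_V(\lambda)=\det\big(I-A_V(\lambda)\big),\qquad A_V(\lambda)=m\,(I+VK(\lambda))^{-1}V\,T(\lambda).
$$

This correspondence comes from the factorization $I+VK(e^{im\pi}\lambda)=(I+VK(\lambda))(I-A_V(\lambda))$. For odd $d$, $f_V$ is the determinant of the scattering matrix.

For $L\ge1$ let $X_L=\{V\in X:\|V\|_\infty\le L\}$. By (A), we can choose $R_L\ge1$ so that

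$$
L\|K(\lambda)\|\le\frac1{8|m|}\quad\text{on}\quad D_L=\{0\le\arg\lambda\le\pi,\ |\lambda|\ge R_L\}.
\tag{2.2}
$$

On $X_L\times D_L$ the Neumann series gives $\|(I+VK)^{-1}\|\le2$. It also shows that $f_V(\lambda)$ is jointly holomorphic in $(V,\lambda)$ near this set. For $V\in X_L$ and $r\ge R_L$, put

$$
\mathcal I(V,r)=\frac1{2\pi}\int_0^\pi\log|f_V(re^{i\theta})|\,d\theta .
$$

**Lemma 2.1.** *For each $V\in X$ we have $f_V\not\equiv0$ and $N_{V,m}(r)=\mathcal I(V,r)+O(r^{d-1})$.*

*Proof.* Let $V\in X_L$, and let $s\in D_L$ be real. By (2.1) and (A), $T(s)=\pm\big(K(|s|)-K(e^{i\pi}|s|)\big)$, so (2.2) gives $\|A_V(s)\|\le1/2$. Formula (2.1) writes $T(s)$ as an integral of rank one operators, and so its trace norm is $O(|s|^{d-2})$. Therefore

$$
-\sum_{k\ge1}k^{-1}\operatorname{tr}A_V(s)^k=O(|s|^{d-2})
$$

is a continuous logarithm of $f_V$ on the two real half-lines in $D_L$. In particular, $f_V$ has no zeros there.

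Choose $R\ge R_L$ so that $f_V$ has no zeros of modulus $R$ in $D_L$. Let $n(t)$ count its zeros in $\mathbb C_+\cap\{R<|\lambda|<t\}$. For $t$ outside a discrete set, the argument principle and the Cauchy–Riemann equations give

$$
n(t)=t\,\partial_t\mathcal I(V,t)+O(t^{d-2}).
$$

The first term comes from the outer arc, and the error from the real segments and the inner arc. Since $\log|f_V|$ has only logarithmic singularities, $\mathcal I(V,t)$ is continuous in $t$. We may thus divide by $t$ and integrate. Finally, $\int_R^rn(t)\,dt/t=N_{V,m}(r)+O(\log r)$ by (B). ∎

### 2.2. Spherical harmonics and Bessel functions

Let $Y$ run through a real orthonormal basis of spherical harmonics on $\mathbb S^{d-1}$. The number of basis elements of degree $\ell$ is $M(\ell)\sim2\ell^{d-2}/(d-2)!$. For $Y$ of degree $\ell$ and $\lambda\in\mathbb C_+$, set

$$
\nu=\ell+\tfrac d2-1,\qquad u_Y(x)=|x|^{1-d/2}J_\nu(\lambda|x|)\,Y(x/|x|).
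$$

We have the classical formula

$$
\int_{\mathbb S^{d-1}}e^{\pm i\lambda x\cdot\omega}Y(\omega)\,d\omega=(2\pi)^{d/2}(\pm i)^\ell\lambda^{1-d/2}u_Y(x).
$$

Applying Parseval's identity in (2.1) gives

$$
T(\lambda,x,y)=i\pi\sum_Yu_Y(x)\,u_Y(y).
\tag{2.3}
$$

Define

$$
s_\ell(\lambda)=\int_{\mathbb B}|u_Y|^2=\int_0^1|J_\nu(\lambda t)|^2\,t\,dt,\qquad
b_\ell(\lambda)=\int_{\mathbb B}u_Y^2=\int_0^1J_\nu(\lambda t)^2\,t\,dt .
$$

Both $\{u_Y\}$ and $\{\overline{u_Y}\}$ are orthogonal systems. Hence the singular values of $T(\lambda)$ are the numbers $\pi s_\ell$, each repeated $M(\ell)$ times.

We first record a crude bound. By [12, §3.31], $|J_\nu(z)|\le|z/2|^\nu e^{|z|}/\Gamma(\nu+1)$. Also $\Gamma(\nu+1)\ge\int_y^\infty t^\nu e^{-t}dt\ge y^\nu e^{-y}$ for $y>0$. Taking $y=e|\lambda|/2$ gives

$$
s_\ell(\lambda)\le e^{(2+e)|\lambda|-2\nu}\le e^{5|\lambda|-2\ell}.
\tag{2.4}
$$

The next lemma contains all the Bessel asymptotics we need. It rests on the leading exponent in the classical Carlini–Debye formula, which we derive by a standard normal families argument.

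**Lemma 2.2.** *Fix $\xi>0$ and $\theta\in(0,\pi)\setminus\{\pi/2\}$. Let $\lambda=re^{i\theta}$ and $\ell=\lfloor\xi r\rfloor$. As $r\to\infty$, the ratio $|b_\ell|/s_\ell$ has a positive limit, and*

$$
r^{-1}\log s_\ell\longrightarrow\Phi(\xi,\theta):=-2\xi\operatorname{Re}\rho(e^{i\theta}/\xi).
$$

*Proof.* The positive zeros $j_k$ of $J_\nu$ satisfy [12, §§15.3, 15.41, 15.51]

$$
j_k>\nu,\qquad J_\nu(\lambda)=\frac{(\lambda/2)^\nu}{\Gamma(\nu+1)}\prod_k\Big(1-\frac{\lambda^2}{j_k^2}\Big),\qquad\sum_kj_k^{-2}=\frac1{4(\nu+1)} .
$$

It follows that the functions

$$
q_\nu(z):=\frac{zJ_\nu'(\nu z)}{J_\nu(\nu z)}=1-2\nu z^2\sum_k\frac{j_k^{-2}}{1-(\nu/j_k)^2z^2}
$$

are holomorphic on $G=\mathbb C\setminus\{t\in\mathbb R:|t|\ge1\}$, and are bounded on compact subsets of $G$ uniformly in $\nu$. Bessel's equation becomes

$$
\nu^{-1}zq_\nu'+q_\nu^2=1-z^2,\qquad q_\nu(0)=1.
$$

So every subsequential limit as $\nu\to\infty$ equals $q(z)=\sqrt{1-z^2}$. By Montel's theorem, $q_\nu\to q$ and $q_\nu'\to q'$ locally uniformly on $G$. Integrating and using Stirling's formula, we obtain, locally uniformly on $\mathbb C_+$,

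$$
\begin{aligned}
\frac{\log|J_\nu(\nu z)|}\nu
&=\log\frac{\nu|z|}2-\frac{\log\Gamma(\nu+1)}\nu+\operatorname{Re}\int_0^z\frac{q_\nu(\zeta)-1}\zeta\,d\zeta\\
&\longrightarrow1+\log\frac{|z|}2+\operatorname{Re}\Big(q(z)-1-\log\frac{1+q(z)}2\Big)=-\operatorname{Re}\rho(z).
\end{aligned}
\tag{2.5}
$$

Next we use Lommel's integral [12, §5.11],

$$
(\lambda^2-\mu^2)\int_0^1J_\nu(\lambda t)J_\nu(\mu t)\,t\,dt=\mu J_\nu(\lambda)J_\nu'(\mu)-\lambda J_\nu'(\lambda)J_\nu(\mu).
$$

Put $z=\lambda/\nu$, which tends to $z_0=e^{i\theta}/\xi$. Note that $\operatorname{Im}z_0^2\ne0$. The choices $\mu=\bar\lambda$ and $\mu\to\lambda$ give, respectively,

$$
\frac{\nu s_\ell}{|J_\nu(\lambda)|^2}=-\frac{\operatorname{Im}q_\nu(z)}{\operatorname{Im}z^2}\longrightarrow\frac1{2\operatorname{Re}q(z_0)},\qquad
\frac{\nu b_\ell}{J_\nu(\lambda)^2}=-\frac{q_\nu'(z)}{2z}\longrightarrow\frac1{2q(z_0)} .
$$

Since $\operatorname{Re}q(z_0)>0$ and $\nu/r\to\xi$, these limits and (2.5) prove both assertions. ∎

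### 2.3. Proof of Theorem 1.3

For nonnegative measurable functions $g_\ell$, we can write the sum over $\ell$ as an integral:

$$
\frac1{2\pi r^d}\int_0^\pi\sum_{\ell\ge0}M(\ell)g_\ell(re^{i\theta})\,d\theta
=\frac1{2\pi}\int_0^\pi\!\!\int_0^\infty\frac{M(\lfloor\xi r\rfloor)}{r^{d-2}}\cdot\frac{g_{\lfloor\xi r\rfloor}(re^{i\theta})}r\,d\xi\,d\theta .
\tag{2.6}
$$

The first factor in the integrand on the right is $O((1+\xi)^{d-2})$ for $r\ge1$, and it tends to $2\xi^{d-2}/(d-2)!$. The substitution $z=e^{i\theta}/\xi$ in (1.1) gives

$$
\frac1{2\pi}\int_0^\pi\!\!\int_0^\infty\frac{2\xi^{d-2}}{(d-2)!}\,\max(\Phi(\xi,\theta),0)\,d\xi\,d\theta=\gamma .
\tag{2.7}
$$

**Proposition 2.3.** *For each $L\ge1$ there is a function $H_L(r)=\gamma r^d+o(r^d)$ such that $\mathcal I(V,r)\le H_L(r)$ for all $V\in X_L$ and $r\ge R_L$.*

*Proof.* Let $\kappa=2\pi|m|L$. Weyl's inequality [7, Appendix B] gives $|\det(I-BT)|\le\prod_j(1+\|B\|\mu_j)$, where $B$ is bounded and the $\mu_j$ are the singular values of $T$. Hence

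$$
\mathcal I(V,r)\le H_L(r):=\frac1{2\pi}\int_0^\pi\sum_\ell M(\ell)\log\big(1+\kappa s_\ell(re^{i\theta})\big)\,d\theta .
$$

Take $g_\ell=\log(1+\kappa s_\ell)$ in (2.6), and let $\ell=\lfloor\xi r\rfloor$. By Lemma 2.2, $g_\ell/r\to\max(\Phi,0)$ for almost every $(\xi,\theta)$. For $r\ge1$, (2.4) gives $\kappa s_\ell\le(\kappa e^{7-2\xi})^r$. Since $1+y^r\le(1+y)^r\le e^{ry}$ for $y\ge0$, we get $g_\ell/r\le\kappa e^{7-2\xi}$. Dominated convergence and (2.7) now show that $r^{-d}H_L(r)\to\gamma$. ∎

Theorem 1.3 follows from Proposition 2.3 and Lemma 2.1.

## 3. MAXIMAL RESONANCE DENSITY FOR COMPLEX STEP POTENTIALS

Let $\sigma$ be normalized arc length on the unit circle $\mathbb T$. We first show that if a family is extremal on average, then almost all of its members are extremal.

**Lemma 3.1.** *Let $w\mapsto V_w$ be continuous from $\mathbb T$ to $X$, and suppose that*

$$
\limsup_{r\to\infty}r^{-d}\int_{\mathbb T}\mathcal I(V_w,r)\,d\sigma(w)\ge\gamma .
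$$

*Then $V_w\in\mathfrak M_m$ for almost every $w$.*

*Proof.* The family lies in some $X_L$. By Proposition 2.3, the functions $w\mapsto r^{-d}\big(H_L(r)-\mathcal I(V_w,r)\big)$ are nonnegative, and their integrals tend to zero along some sequence $r_n\to\infty$. By Fatou's lemma, their lower limit along $r_n$ is zero for almost every $w$. For such $w$ we have $\limsup r^{-d}\mathcal I(V_w,r)=\gamma$, and Lemma 2.1 gives $V_w\in\mathfrak M_m$. ∎

*Proof of Theorem 1.4.* Fix $m$, let $V_w=w\mathbf 1_{\mathbb B}$ with $|w|<2$, and let $\lambda=re^{i\theta}\in\mathbb C_+$ with $r\ge R_2$.

The space $L^2(\mathbb B)$ is the orthogonal sum of the subspaces $E_Y$ of functions of the form $g(|x|)Y(x/|x|)$. The kernel of $K(\lambda)$ depends only on $|x-y|$. By the Funk–Hecke formula, $K(\lambda)$ therefore preserves each $E_Y$, and its action on $g$ depends only on the degree $\ell$ of $Y$. By (2.3), $T(\lambda)$ acts on $E_Y$ as the rank one operator $h\mapsto i\pi u_Y\int_{\mathbb B}u_Yh$. Consequently

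$$
f_{V_w}(\lambda)=\prod_{\ell\ge0}\big(1-\alpha_\ell(w,\lambda)\big)^{M(\ell)},\qquad
\alpha_\ell(w,\lambda)=i\pi mw\int_{\mathbb B}u_Y\,(I+wK(\lambda))^{-1}u_Y .
\tag{3.1}
$$

The function $1-\alpha_\ell$ is holomorphic in $|w|<2$ and equals $1$ at $w=0$. By Jensen's formula,

$$
p_\ell(\lambda):=\int_{\mathbb T}\log|1-\alpha_\ell(w,\lambda)|\,d\sigma(w)\ \ge\ 0 .
\tag{3.2}
$$

On $\mathbb T$ we have $|\alpha_\ell|\le2\pi|m|s_\ell$. So by (2.4), the series for $\log|f_{V_w}|$ given by (3.1) has a uniformly convergent tail and can be integrated term by term. For fixed $r$, $\log|f_{V_w}|$ is bounded above, and Fubini's theorem gives

$$
\int_{\mathbb T}\mathcal I(V_w,r)\,d\sigma(w)=\frac1{2\pi}\int_0^\pi\sum_\ell M(\ell)\,p_\ell(re^{i\theta})\,d\theta .
\tag{3.3}
$$

Now fix $(\xi,\theta)$ as in Lemma 2.2 and put $\ell=\lfloor\xi r\rfloor$. We claim that

$$
\liminf_{r\to\infty}r^{-1}p_\ell(re^{i\theta})\ge\max(\Phi(\xi,\theta),0).
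\tag{3.4}
$$

If $\Phi\le0$, this follows from (3.2). Suppose that $\Phi>0$. For $w\in\mathbb T$, (A) gives $\|(I+wK)^{-1}-I\|\le2\|K\|\le2C/r$. Replacing $(I+wK)^{-1}$ by $I$ in (3.1), which is the Born approximation, and applying Lemma 2.2, we find

$$
|\alpha_\ell(w,\lambda)|\ge\pi\big(|b_\ell|-2Cr^{-1}s_\ell\big)=e^{r(\Phi+o(1))}.
$$

The right side does not depend on $w$ and tends to infinity. Thus $\log|1-\alpha_\ell|\ge r(\Phi+o(1))$ uniformly on $\mathbb T$, which proves (3.4).

By (3.2), Fatou's lemma applies to (2.6) with $g_\ell=p_\ell$. Together with (3.3), (3.4) and (2.7), it gives

$$
\liminf_{r\to\infty}r^{-d}\int_{\mathbb T}\mathcal I(V_w,r)\,d\sigma(w)\ge\gamma .
$$

Lemma 3.1 shows that $V_w\in\mathfrak M_m$ for almost every $w$. There are only countably many $m$, so the theorem follows. ∎

## 4. PROOFS OF THEOREMS 1.1 AND 1.2

### 4.1. Density

By Theorem 1.4, there is a potential $W\in\mathfrak M_{\mathbb C,1}$. Given $V\in L^\infty(\mathbb B;\mathbb F)$, define

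$$
U(\zeta)=V+\zeta\operatorname{Im}(W-V)-\zeta^2\operatorname{Re}(W-V),\qquad\zeta\in\mathbb C .
$$

Then $U(0)=V$ and $U(i)=W$. Moreover, $U(\zeta)$ is $\mathbb F$-valued for real $\zeta$.

Let $\varphi$ map the unit disc conformally onto the half-disc $\{|\zeta|<2,\ \operatorname{Im}\zeta>0\}$, with $\varphi(0)=i$. It extends to a homeomorphism of the closures. Put $V_w=U(\varphi(w))$ for $|w|\le1$. This family lies in some $X_L$.

For each $m$ and each $\lambda\in D_L$, the function $w\mapsto f_{V_w}(\lambda)$ is continuous on the closed disc and holomorphic inside. Apply the sub-mean value inequality to $\log|f_{V_w}(re^{i\theta})|$ and integrate in $\theta$ to get

$$
\mathcal I(W,r)\le\int_{\mathbb T}\mathcal I(V_w,r)\,d\sigma(w),\qquad r\ge R_L .
$$

By Lemma 2.1, $\limsup r^{-d}\mathcal I(W,r)=\gamma$. Lemma 3.1 therefore applies for each $m$, and $V_w\in\bigcap_m\mathfrak M_m$ for almost every $w\in\mathbb T$.

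For $0<\delta<2$, the arc $\varphi^{-1}((-\delta,\delta))\subset\mathbb T$ has positive measure. Hence $U(t)\in\mathfrak M_{\mathbb F,1}$ for some real $t$ with $|t|<\delta$. Since $U(t)\to V$ as $t\to0$, the set $\mathfrak M_{\mathbb F,1}$ is dense.

### 4.2. The $G_\delta$ property

Fix $m$ and $L\in\mathbb N$. For $V\in X_L$, let $\widetilde N_V(r)$ be the sum of $\log^+(r/|\lambda|)$ over the zeros $\lambda$ of $f_V$ in the interior of $D_L$, counted with multiplicity. By (B), $\widetilde N_V(r)=N_{V,m}(r)+O(\log r)$ for each $V$.

If $V_n\to V$ in $X_L$, then $f_{V_n}\to f_V\not\equiv0$ locally uniformly. By Hurwitz's theorem, each interior zero of $f_V$ is approached by zeros of $f_{V_n}$ of the same total multiplicity. All terms in the sum are nonnegative, so $V\mapsto\widetilde N_V(r)$ is lower semicontinuous.

By Theorem 1.3,

$$
X_L\setminus\mathfrak M_m=\bigcup_{k\in\mathbb N}\ \bigcap_{r\ge k}\big\{V\in X_L:\ \widetilde N_V(r)\le(\gamma-1/k)\,r^d\big\},
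$$

and the right side is a countable union of closed subsets of $X$. Taking the union over $L$ and $m$ shows that $\bigcap_m\mathfrak M_m$ is a $G_\delta$ subset of $X$. Its intersection with $L^\infty(\mathbb B;\mathbb F)$ is $\mathfrak M_{\mathbb F,1}$, which is therefore a $G_\delta$ subset of that space. This completes the proofs of Theorems 1.1 and 1.2. ∎
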